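# On the probability that all eigenvalues of Gaussian, Wishart, and double Wishart matrices lie within an interval: the correction to independence for every β

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\psi(a,b)$ be the probability that the spectrum of an $n\times n$ random matrix is contained in $[a,b]$. For large $n$, $\psi(a,b)$ is usually replaced by the product of the marginal probabilities of the two extreme eigenvalues. We determine the error of this step for Gaussian, white Wishart, and double Wishart matrices with two soft edges, real or complex, and for the corresponding $\beta$-ensembles with any $\beta>0$. The error is an explicit multiple of the product of the two marginal densities, of order $n^{-2/3}$, plus a remainder $O(n^{-4/3+\varepsilon})$ which is uniform in the interval and in the degrees of freedom. We deduce the probability that all eigenvalues lie within the limiting support for every $\beta$, the term following the value $0.6921$ in the real case, and the correlation of the extreme eigenvalues.

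**Index Terms.** Random matrix theory, Wishart matrices, Gaussian Orthogonal Ensemble, Jacobi ensemble, $\beta$-ensembles, extreme eigenvalues, Tracy-Widom distribution.

## I. Introduction

Several problems in statistics and signal processing require control of both ends of a random spectrum at once. Examples are two-sided tests on a covariance matrix, the study of condition numbers, and restricted isometries in compressed sensing [2]. The relevant quantity is
$$\psi(a,b)=\Pr\{a\le\lambda_{\min},\ \lambda_{\max}\le b\}.$$

Chiani [1] expressed $\psi(a,b)$ as a Pfaffian or a determinant for real and complex Wishart, double Wishart, and Gaussian matrices. For large dimensions he used the factorization
$$\psi(a,b)\approx\psi(a,\infty)\,\psi(-\infty,b).\tag{1}$$
It gives his limit theorem [1, Th. 6]: the spectrum lies within the Marčenko-Pastur or semicircle support with probability tending to $0.6921$ in the real case and $0.9397$ in the complex case. In [1] the factorization is motivated informally, and its error is not estimated.

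The sign of the error is classical, since the roots of a Wishart matrix are positively dependent [3]. That the error tends to zero was proved for the Gaussian Unitary Ensemble (GUE) in [4] and for complex Wishart matrices in [5], [6]; see [7] for Wigner matrices. The closest result to ours is due to Bornemann [8]. For the GUE he found the leading term of the error, of order $n^{-2/3}$, with a locally uniform remainder $O(n^{-4/3})$. His proof uses the determinantal structure of the complex case. The recent edge expansions in [9], [10] concern one edge at a time. We know of no earlier evaluation of the error in (1) for real matrices or for general $\beta$.

In this paper we evaluate it for all three families and every $\beta>0$ (Theorem 1). For example, for a real $n\times n$ white Wishart matrix with $m\ge(1+\delta)n$ degrees of freedom,
$$\psi(a,b)=\psi(a,\infty)\,\psi(-\infty,b)-\frac{ab}{2nm}\,f_{\min}(a)f_{\max}(b)+O(n^{-4/3+\varepsilon})\tag{2}$$
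uniformly in $a$, $b$ and $m$. Here $f_{\min}$ and $f_{\max}$ are the densities of the extreme eigenvalues. For the GUE we recover Bornemann's term, with a remainder weaker than his by the factor $n^\varepsilon$. Theorem 2 then extends [1, Th. 6] to all $\beta$ and sharpens it, and Theorem 3 gives the covariance of $\lambda_{\min}$ and $\lambda_{\max}$.

We use a weighted form of the Helffer-Sjöstrand representation of covariances [11], which was applied to log-gases in [12], [13]. The local law in Lemma 4 follows the loop equation method of [14]. Lemma 6 is an argument of Nash type [15], in the spirit of the decay estimates in [12], [13]. The main new step rests on identity (13), an instance of the double commutator (IMS) formula [16]. It reduces the theorem to a Cauchy-Schwarz inequality which turns out to be almost an equality.

Throughout, $\beta,\delta>0$ and $0<\varepsilon<1/100$ are fixed, and $n$ is large in terms of them. Positive constants $c,C$ may depend on $\beta,\delta,\varepsilon$ and on the order of a moment, and on nothing else. We write $\tilde O(y)$ for a quantity bounded by $Cn^{k\varepsilon}y$, with $k$ an absolute constant. A quantity is *negligible* if it is $O(n^{-D})$ for every $D$. The $L^k$ norm of a random variable is $\|\cdot\|_k$, and $F_\beta$ is the Tracy-Widom distribution function in the normalization of [17], which is the usual one for $\beta=1,2$.

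## II. Gaussian, Wishart, and double Wishart matrices

### A. The joint distribution of the eigenvalues

The eigenvalues have joint density proportional to
$$\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^n w(\lambda_i),\tag{3}$$
with $w$ as in Table I. Real and complex matrices correspond to $\beta=1$ and $\beta=2$. The table also defines the coefficient $K(a,b)$ of Theorem 1.

**Table I.** Weights and coefficients, with $N=m_1+m_2$.

| Ensemble | $w(\lambda)$ | $K(a,b)$ |
|---|---|---|
| Gaussian | $e^{-\beta\lambda^2/2}$ on $\mathbb R$ | $\dfrac1{4\beta n}$ |
| Wishart | $\lambda^{\frac\beta2(m-n+1)-1}e^{-\beta\lambda/2}$ on $(0,\infty)$ | $\dfrac{ab}{2\beta nm}$ |
| Double Wishart | $\lambda^{\frac\beta2(m_1-n+1)-1}(1-\lambda)^{\frac\beta2(m_2-n+1)-1}$ on $(0,1)$ | $\dfrac{N^2a(1-a)b(1-b)}{2\beta nm_1m_2(N-n)}$ |

We assume that both edges are soft, in the sense that
$$m,\ m_1,\ m_2\ \ge(1+\delta)n.\tag{4}$$
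No upper bound is placed on the degrees of freedom.

### B. A common form for the three ensembles

Put $c_0=4\delta^2/(1+\delta)^2$, and let $\Pi$ be the convex set of pairs $(\tau_0,\tau_1)$ with $0<\tau_1\le1$ and $4\tau_1^2-\tau_0^2\ge c_0$. For such a pair let $\kappa=(1+\tau_1)/2$ and
$$\tau(x)=\tau_0+\tau_1x,\qquad \sigma(x)=\frac{\tau(x)^2-x^2+4}{4\kappa}=s_0+s_1x+s_2x^2.\tag{5}$$
Then $s_1=\tau_0\tau_1/(2\kappa)$, $s_2=\kappa-1\le0$ and $\tau_1-2s_2=1$. On the interval $I=\{\sigma>0\}$ define a weight by
$$(\sigma w)'=-\tfrac{\beta n}{2}\,\tau w,\qquad w(0)=1.\tag{6}$$
Let $x_1,\dots,x_n$ have the density (3) with this weight. We write $x_-$ and $x_+$ for their minimum and maximum, and $f_\pm$ for the density of $x_\pm$.

A substitution $\lambda=\lambda_0+Rx$ brings each ensemble to this form.

1. *Gaussian.* Take $\lambda_0=0$, $R=\sqrt{n/2}$, $\tau=x$, $\sigma=1$.
2. *Wishart.* With $\rho^2=n/(m+1)$, take $\lambda_0=m+1+n$, $R=\sqrt{(m+1)n}$, $\tau=x+2\rho$, $\sigma=\lambda/(m+1)$. Here $4\tau_1^2-\tau_0^2=4(1-\rho^2)$.
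3. *Double Wishart.* With $p=(m_1-n+1)/n$, $q=(m_2-n+1)/n$ and $\nu=p+q+2$, take
$$\lambda_0=\frac{p(\nu-2)+2(\nu-1)}{\nu^2},\qquad R=\frac{\sqrt{(p+1)(q+1)(\nu-1)}}{\nu^2},$$
$$\tau=\frac{(p+q)\lambda-p}{\nu R},\qquad\sigma=\frac{\lambda(1-\lambda)}{\nu R^2}.$$
Here $4\tau_1^2-\tau_0^2=4pq/((p+1)(q+1))$.

By (4) the parameters lie in $\Pi$. In all three cases
$$K(\lambda_0+Rx,\lambda_0+Ry)=\frac{R^2\sigma(x)\sigma(y)}{2\beta n^2}\,\big(1+O(1/n)\big).\tag{7}$$

The following facts hold uniformly on $\Pi$. We have $\pm\tau(\pm2)\ge c_0/4$. Since $\sigma$ is concave with bounded coefficients, there is $c_1\in(0,1)$ such that $\sigma\ge c$ on $[-2-c_1,2+c_1]$. Also $|\sigma'|\le C$ on $I$, because $\sigma'^2=s_1^2-4s_0s_2+4s_2\sigma$.

If $\tau_1<1$, then $I=(z_-,z_+)$ is bounded and $w\propto(x-z_-)^{e_-}(z_+-x)^{e_+}$, where $e_\pm=\frac{\beta n}2|\tau(z_\pm)/\sigma'(z_\pm)|-1\ge1$. In this case, and likewise for $\tau_1=1$, the ordered eigenvalues have a log-concave density. Hence $f_\pm$ are log-concave, by Prékopa's theorem.

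Finally, (6) gives $w(x)\le C_ne^{-|x|}$, with $C_n$ depending on $n$ but not on the point of $\Pi$. By dominated convergence, expectations of polynomially bounded functions are continuous on $\Pi$. Uniform estimates for $\tau_1<1$ therefore extend to $\tau_1=1$. **In Lemmas 1–7 we assume $\tau_1<1$.**

## III. Covariance identities

### A. An operator on vector fields

Write $\sigma_i=\sigma(x_i)$ and $\sigma_i'=\sigma'(x_i)$. A *field* is a map $u:I^n\to\mathbb R^n$ whose components are permuted when the variables are permuted, such as the gradient of a symmetric function. We work in the Hilbert space of fields with inner product $\langle u,v\rangle=\mathbb E\sum_i\sigma_iu_iv_i$ and norm $\|u\|$. Put
$$\mathbf 1=(1,\dots,1),\qquad (Xu)_i=x_iu_i,\qquad (\sigma'u)_i=\sigma_i'u_i,\qquad M_u=\sum_i\sigma_iu_i.$$

Define
$$\mathcal L=-\sum_i\Big[\sigma_i\partial_i^2+\Big(\beta\sum_{j\ne i}\frac{\sigma_i}{x_i-x_j}-\frac{\beta n}2\tau(x_i)\Big)\partial_i\Big].\tag{8}$$
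The product of $\sigma_i$ and the joint density is absolutely continuous in $x_i$ for every $\beta>0$, and it vanishes at the ends of $I$. So for $F,G$ smooth on $\bar I^n$,
$$\mathbb E[F\,\mathcal LG]=\mathbb E\sum_i\sigma_i\,\partial_iF\,\partial_iG.\tag{9}$$
The operator $\mathcal L$ preserves symmetric polynomials and does not raise their degree.

With $\mu=\beta n/2+\beta s_2$, define on polynomial fields
$$(\mathcal Au)_j=\mathcal Lu_j-\sigma_j'\partial_ju_j+\beta\sum_{i\ne j}\sigma_i\frac{u_j-u_i}{(x_j-x_i)^2}+\mu u_j,\tag{10}$$
$$\mathcal E(u,v)=\mathbb E\Big[\sum_{i,j}\sigma_i\sigma_j\,\partial_iu_j\,\partial_iv_j+\beta\sum_{i<j}\sigma_i\sigma_j\frac{(u_i-u_j)(v_i-v_j)}{(x_i-x_j)^2}\Big]+\mu\langle u,v\rangle.\tag{11}$$

**Lemma 1.** *The closure of $\mathcal A$ is self-adjoint, and its form is the closure of $\mathcal E$. We have $\mathcal A\ge\mu$ and $\mathcal A\mathbf 1=\mu\mathbf 1$, and $e^{-t\mathcal A}$ preserves componentwise nonnegativity. On symmetric polynomials $\nabla\mathcal L=\mathcal A\nabla$. For symmetric Lipschitz functions $F,G$,*
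$$\operatorname{Cov}(F,G)=\langle\nabla F,\mathcal A^{-1}\nabla G\rangle.\tag{12}$$

*Proof.* Differentiate (8) and use $\sigma_i=\sigma_j+\sigma_j'(x_i-x_j)+s_2(x_i-x_j)^2$. This gives $\nabla\mathcal L=\mathcal A\nabla$. By (9), $\langle\mathcal Au,v\rangle=\mathcal E(u,v)$ for polynomial fields.

In $(\mathcal Au)_j$ the poles at $x_i=x_k$ with $i,k\ne j$ cancel, because $u_j$ is symmetric in these two variables. The terms singular at $x_i=x_j$ add up to
$$\beta\,\frac{\sigma_i(u_j-u_i)-(x_j-x_i)(\sigma_j\partial_j-\sigma_i\partial_i)u_j}{(x_j-x_i)^2}.$$
This is a polynomial, since $u_j-u_i=(x_j-x_i)(\partial_j-\partial_i)u_j+O((x_j-x_i)^2)$. Thus $\mathcal A$ is a symmetric map of the polynomial fields of degree at most $d$ into themselves, for every $d$. It therefore has a complete orthonormal system of polynomial eigenfields, and is essentially self-adjoint. The relations $\mathcal A\ge\mu$ and $\mathcal A\mathbf 1=\mu\mathbf 1$ follow from (11) and (10).

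For fixed parameters $\mathcal E(u,u)^{1/2}$ is bounded by a multiple of the $C^1$ norm, since $u_i$ is $u_j$ with $x_i,x_j$ exchanged. So all $C^1$ fields on $\bar I^n$ lie in the form domain. If $\varphi$ is smooth with $\varphi(0)=0$ and $0\le\varphi'\le1$, applying $\varphi$ to each component does not increase (11). The closed form is therefore Markovian, and its semigroup preserves nonnegativity [18, Th. 1.4.1 and 3.1.1].

If $G$ is a symmetric polynomial, then $G-\mathbb EG=\mathcal Lh$ for a symmetric polynomial $h$, because the kernel of $\mathcal L$ consists of the constants. Then $\nabla h=\mathcal A^{-1}\nabla G$, and (12) follows from (9). It extends to Lipschitz functions by approximation. ∎

**Lemma 2.** *Let $u,v$ be in the domain of $\mathcal A$, and put*
$$\mathcal Q(u,v)=\frac\beta2\,\mathbb E[M_uM_v]+\Big(1-\frac\beta2\Big)\mathbb E\sum_i\sigma_i^2u_iv_i.$$
*For all real $a,b$,*
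$$\begin{aligned}\mathcal E\big((X-a)u,(X-b)v\big)={}&\mathcal Q(u,v)-\tfrac12(a-b)^2\mathcal E(u,v)\\&+\tfrac12\langle(X-a)^2\mathcal Au,v\rangle+\tfrac12\langle u,(X-b)^2\mathcal Av\rangle.\end{aligned}\tag{13}$$
*If $\Phi$ is a symmetric polynomial, or $\Phi=M_u$, then*
$$\mathcal E(u,\Phi\mathbf 1)=\langle\nabla M_u-\sigma'u,\nabla\Phi\rangle+\mu\,\mathbb E[M_u\Phi].\tag{14}$$

*Proof.* For polynomial fields we compute $2\mathcal E(Xu,Xv)-\mathcal E(X^2u,v)-\mathcal E(u,X^2v)$ from (11). The derivative terms give $2\sum_j\sigma_j^2u_jv_j$. The pair $i<j$ gives $\beta\sigma_i\sigma_j(u_iv_j+u_jv_i)$, and the last term gives zero. Hence
$$2\mathcal E(Xu,Xv)=2\mathcal Q(u,v)+\mathcal E(X^2u,v)+\mathcal E(u,X^2v).$$
For polynomial fields, (14) follows from $\partial_iM_u=\sum_j\sigma_j\partial_iu_j+\sigma_i'u_i$.

Since $I$ is bounded, $X$ and $u\mapsto M_u\mathbf 1$ are continuous in the form norm, so both identities extend to the form domain. To obtain (13), expand its left side and use $\mathcal E(X^ku,v)=\langle u,X^k\mathcal Av\rangle$ and $\mathcal E(u,X^kv)=\langle X^k\mathcal Au,v\rangle$. ∎

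### B. The trace

Let $T=\sum_ix_i$ and $\bar T=T-\mathbb ET$. Since $\nabla T=\mathbf 1$, formula (12) gives
$$\mu\operatorname{Cov}(g(x_\pm),T)=\mathbb E[\sigma(x_\pm)g'(x_\pm)],\qquad \mu\operatorname{Cov}(1_{\{x_\pm>a\}},T)=\sigma(a)f_\pm(a).\tag{15}$$
The second formula is a limit of the first. Both hold also for $\tau_1=1$, by continuity of the first in the parameters.

**Lemma 3.** *We have $\operatorname{Var}T=2/\beta+O(1/n)$, $\ \mathbb E\sum_ix_i^2\le Cn$ and $\|\sum_i\sigma_i\|_4\le Cn$. There are constants $d_0,d_1=O(1)$ such that*
$$\mathcal A(X\mathbf 1)=(2\mu+d_1)X\mathbf 1+(d_0-\beta s_2\bar T)\mathbf 1.\tag{16}$$

*Proof.* From (8),
$$\mathcal LT=\mu T+\tfrac\beta2n^2\tau_0-\tfrac\beta2n(n-1)s_1.$$
This has mean zero. Hence $\mathcal LT=\mu\bar T$, and $\bar x=\mathbb ET/n$ equals $x_*+O(1/n)$, where $x_*=s_1-\tau_0=-\tau_0/(2\kappa)$. Since $\tau(x_*)=-x_*$, we have $\kappa\sigma(x_*)=1$.

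Let $V=\operatorname{Var}T$ and $W=\mathbb E\sum_i(x_i-\bar x)^2$. By (9),
$$\mu V=\mathbb E\sum_i\sigma_i=n\sigma(\bar x)+s_2W.$$
As $s_2\le0$, this gives $V=O(1)$. The relation $\mathbb E\,\mathcal L\sum_i(x_i-\bar x)^2=0$ reads
$$(n+3s_2)W=n(n-1)\sigma(\bar x)+(s_2+2\mu/\beta)V.$$
Thus $W=n\sigma(\bar x)+O(1)$, and $\mu V=n\kappa\sigma(\bar x)+O(1)=n+O(1)$.

By concavity $\sum_i\sigma_i\le C(n+|\bar T|)$. By (9), $\mu\,\mathbb E\bar T^4=3\,\mathbb E[\bar T^2\sum_i\sigma_i]$. Together these give $\|\bar T\|_4\le C$, and so $\|\sum_i\sigma_i\|_4\le Cn$.

Finally, the $j$th component of $\mathcal A(X\mathbf 1)$ is
$$\tfrac{\beta n}2\tau(x_j)-\beta(n-1)s_1-\beta s_2\big(T+(n-2)x_j\big)-\sigma_j'+\mu x_j.$$
This has the form (16), because $\tau_0/2-s_1-s_2x_*=0$. ∎

## IV. Estimates for the extreme eigenvalues

### A. Location

Put $\eta_0=n^{-2/3+\varepsilon}$. For $z=x+\mathrm i\eta$ let
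$$S(z)=\frac1n\sum_i\frac1{x_i-z},\qquad r(z)=|z^2-4|^{1/2}.$$

**Lemma 4.** *There is an event $\Omega$, whose complement has negligible probability, on which:*

1. *$c\,r(z)\le\operatorname{Im}S(z)\le C\,r(z)$ whenever $\eta_0\le\eta\le n^{-\varepsilon}$ and $|x|\le2+\eta$;*
2. *$2-C\eta_0\le\pm x_\pm\le2+\eta_0$.*

Such estimates are known for a fixed potential [13], [14]. We give a proof because we need uniformity on $\Pi$.

*Proof.* Let $|x|\le2+c_1$ and $n^{-2/3}\le\eta\le n^{-\varepsilon}$. Then $|\sigma(z)|\ge c$ and $\eta+(n\eta)^{-1}\le2\sqrt\eta\le Cr$. Define
$$P=\sigma(z)S^2+\tau(z)S+\kappa,\qquad\Theta=2\sigma(z)S+\tau(z),\qquad J=\operatorname{Im}S+\eta.$$
By (5), and since $\operatorname{Im}(\tau(z)/\sigma(z))=O(\eta)$,
$$\Theta^2=z^2-4+4\sigma(z)P,\qquad J=\Big|\operatorname{Im}\frac{\Theta}{2\sigma(z)}\Big|+O(\eta).\tag{17}$$

A direct computation gives
$$Y:=\mathcal L\sum_i\log(x_i-z)=\frac{\beta n^2}2P+\frac{\beta n}2s_2+\sum_i\frac{\sigma_i-\frac\beta2\sigma(z)}{(x_i-z)^2}.$$
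We have $\sigma_i\le C(1+|x_i-z|)$ and $\sum_i|x_i-z|^{-2}=n\operatorname{Im}S/\eta$. Therefore
$$\big|Y-\tfrac{\beta n^2}2P\big|\le\frac{CnJ}\eta,\qquad|\partial_iY|\le C\,\frac{n|\Theta|+\eta^{-1}}{|x_i-z|^2}.$$
Apply (9) with $F=Y^{k-1}\bar Y^k$ and $G=\sum_i\log(x_i-z)$. By Hölder's inequality,
$$\|Y\|_{2k}^2\le C\frac{n^2}{\eta^2}\Big(\|\Theta\|_{2k}+\frac1{n\eta}\Big)\|J\|_{2k}.$$
Since $J\le C(|\Theta|+\eta)$, it follows that
$$\|P\|_{2k}\le\frac C{n\eta}\big(\|\Theta\|_{2k}+r\big)^{1/2}\|J\|_{2k}^{1/2}.$$
Now (17) gives $\|\Theta\|_{2k}^2\le r^2+Cr(\|\Theta\|_{2k}+r)$. Hence $\|\Theta\|_{2k}$ and $\|J\|_{2k}$ are at most $Cr$.

Let $\zeta^2=z^2-4$. By (17), $\min_\pm|\Theta\pm\zeta|\le C|P|/r$. Consequently
$$\Big\|J-\frac{|\operatorname{Im}\zeta|}{2\sigma(x)}\Big\|_{2k}\le C\eta+\frac C{n\eta}\Big(\frac{\|J\|_{2k}}r\Big)^{1/2}.\tag{18}$$
In the region of item 1 we have $cr\le|\operatorname{Im}\zeta|\le r$, and the right side of (18) is at most $Cn^{-\varepsilon/2}r$. Markov's inequality with large $k$ proves item 1 on a grid of mesh $n^{-3}$. It extends to the whole region because $S$ is $n^{4/3}$-Lipschitz.

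Next take $\eta=n^{-2/3}$ and $2+\eta_0\le|x|\le2+c_1$. Here $|\operatorname{Im}\zeta|\le C\eta/r$, so (18) gives
$$\|J\|_{2k}\le C\big(\eta+(n\eta)^{-2}\big)/r\le Cn^{-1/3-\varepsilon/2}.$$
An eigenvalue at $x$ would force $J\ge n^{-1/3}$. By the same grid argument, the probability of an eigenvalue in this region is negligible.

To exclude more distant eigenvalues, let $\varphi$ increase linearly from $0$ to $1$ on $[2+c_1/2,\,2+c_1]$ and be constant on either side. Put $\pi=\mathbb E\varphi(x_+)$. By (12),
$$\pi(1-\pi)\le\mu^{-1}\mathbb E\big[(\sigma\varphi'^2)(x_+)\big]+\mathbb E\big[(\varphi-\varphi^2)(x_+)\big],$$
which is negligible. Now $\pi$ is continuous on the connected set $\Pi$, so it is either close to $0$ on all of $\Pi$ or close to $1$ on all of $\Pi$. At the Gaussian point $x_+\to2$ in probability [17]. Thus $\pi$ is negligible. The same argument applies to $x_-$, and the upper bounds in item 2 follow.

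Finally, suppose that no eigenvalue lies within $L\eta_0$ of $2$, for a constant $L\ge1$. Then item 1 gives
$$c\eta_0^{-1/2}\le\frac{\operatorname{Im}S(2+\mathrm i\eta_0)}{\eta_0}\le\frac{2\operatorname{Im}S(2+\mathrm iL\eta_0)}{L\eta_0}\le C(L\eta_0)^{-1/2}.$$
This is false for large $L$. The point $-2$ is treated in the same way. ∎

### B. Smoothness of the joint distribution

**Lemma 5.** *Let $\Xi=n^{2/3+2\varepsilon}$. Let $Z=\bar T$, or $Z=\varphi(x_\mp)$ with $|\varphi|\le1$. Then $\mathbb E[e^{\mathrm i\xi x_\pm}Z]$ is negligible, uniformly in $\varphi$ and in $|\xi|\ge\Xi$.*

*Proof.* By reflection and conjugation it suffices to treat $x_+$ and $\xi>0$. Order the variables as $x_1<\dots<x_n$, and put $L=\lceil n^{2\varepsilon}\rceil$ and $k=n-L$. For $j>k$ write $x_j=x_k+\theta_jt$, where $t=x_n-x_k$. Condition on $x_1,\dots,x_k$ and on the $\theta_j$.

Including the Jacobian $t^{L-1}$, the conditional density of $t$ on $(0,z_+-x_k)$ has the form
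$$\varrho(t)=\text{const}\cdot\prod_l|t-t_l|^{\nu_l},\qquad\nu_l\ge\min(\beta,1).$$
The $t_l$ are real, lie outside the open interval, and include both endpoints. Put
$$U(t)=\sum_l\frac{\nu_l}{(t-t_l)^2},\qquad y(t)=U(t)^{-1/2}.$$
Then $y$ vanishes at the endpoints, and $|y'|\le y\max_l|t-t_l|^{-1}\le C$. The continuation of $\varrho$ to the upper half-plane satisfies
$$|\varrho(t+\mathrm iy(t))|\le\varrho(t)\,e^{y^2U/2}=e^{1/2}\varrho(t).$$

Move the integral over $t$ to the curve $t+\mathrm iy(t)$. The variable $Z$ is affine in $t$, with slope at most $L\le\xi$, so its modulus increases by at most $\xi y$. After removing the conditioning we obtain
$$\big|\mathbb E[e^{\mathrm i\xi x_n}Z]\big|\le C\,\mathbb E\big[(1+|Z|)\,e^{-\xi y/2}\big].$$

It remains to bound $y$ from below on $\Omega$. There $\operatorname{Im}S(x_n+\mathrm i\eta_0)\le C\sqrt{\eta_0}$. So at most $Cn\eta_0^{3/2}<L$ eigenvalues lie within $\eta_0$ of $x_n$. It follows that $t\ge\eta_0$ and $\sum_{i<k}(x_n-x_i)^{-2}\le Cn\eta_0^{-1/2}$. For $i<k<j$ we have $\theta_j/(x_j-x_i)\le1/(x_n-x_i)$, and $|(\log w)''(x_j)|\le Cn$. Therefore
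$$U\le CL^2\eta_0^{-2}+CLn\eta_0^{-1/2}+CLn\le Cn^{4/3+2\varepsilon}.$$
Thus $\xi y\ge cn^\varepsilon$ on $\Omega$. Since $\|Z\|_2\le C$, the lemma follows. ∎

### C. Fields supported on the extreme eigenvalues

Let $\gamma$ be the field with $\gamma_i=1$ if $x_i\in\{x_-,x_+\}\cap[-3,3]$, and $\gamma_i=0$ otherwise.

**Lemma 6.** *If $|v_i|\le\Lambda\gamma_i$ for all $i$, with $\Lambda$ a constant, then*
$$\|\mathcal A^{-k/2}v\|=\Lambda\,\tilde O(n^{-2k/3}),\qquad k=1,2,3.$$

*Proof.* Let $\omega=e^{-t\mathcal A}\gamma$, $M=M_\omega$ and $y(t)=\|\omega\|^2$. By Lemma 1, $0\le\omega_i\le1$ and $y(t)\le y(0)\le C$. By (14),
$$\frac d{dt}\mathbb EM^2=-2\mathcal E(\omega,M\mathbf 1)\le-2\|\nabla M\|^2+2\langle\sigma'\omega,\nabla M\rangle\le C.$$
Since $M_\gamma\le C$, we get $\mathbb EM^2\le C$ for $t\le1$.

Fix $\eta\in[\eta_0,n^{-\varepsilon}]$, and let $k_{ij}=((x_i-x_j)^2+\eta^2)^{-1}$. On $\Omega$ we have $c\le\sigma_i\le C$ and
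$$\sum_jk_{ij}=\frac n\eta\operatorname{Im}S(x_i+\mathrm i\eta)\ge cn\eta^{-1/2}$$
for every $i$. Hence, on $\Omega$,
$$\sum_{i<j}\frac{(\omega_i-\omega_j)^2}{(x_i-x_j)^2}\ge\sum_{i,j}k_{ij}(\omega_i^2-\omega_i\omega_j)\ge cn\eta^{-1/2}\sum_i\omega_i^2-C\eta^{-2}M^2.$$
The contribution of the complement of $\Omega$ to $y$ is negligible, by Lemma 3. So for $t\le1$,
$$y'=-2\mathcal E(\omega,\omega)\le-cn\eta^{-1/2}y+C\eta^{-2},$$
and therefore $y(t)\le Ce^{-cnt/\sqrt\eta}+Cn^{-1}\eta^{-3/2}$.

For a given $t$ choose $\sqrt\eta=n^{1-\varepsilon}t$. This yields
$$y(t)\le Cn^{-4+3\varepsilon}t^{-3},\qquad n^{-4/3+2\varepsilon}\le t\le1/n.$$
For smaller $t$ we use $y\le C$, and for larger $t$ we use $y(t)\le y(1/n)e^{-2\mu(t-1/n)}$. By positivity and the spectral theorem, for $k\le3$,
$$\|\mathcal A^{-k/2}v\|^2\le C\Lambda^2\int_0^\infty t^{k-1}y(t)\,dt=\Lambda^2\,\tilde O(n^{-4k/3}).\qquad∎$$

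## V. The function $\psi(a,b)$ for large matrices

Consider the bilinear form
$$\mathcal B(F,G)=\operatorname{Cov}(F,G)-\frac\beta8\operatorname{Cov}(F,T)\operatorname{Cov}(G,T).$$
By Lemma 3, $|\mathcal B(F,G)|\le C\|F\|_2\|G\|_2$. We show that it nearly vanishes when $F$ and $G$ depend on opposite edges. Put $\eta_1=n^{-2/3+2\varepsilon}$.

### A. Smooth functions of the extreme eigenvalues

**Lemma 7.** *Let $g_\pm\in C^2$ be supported in $|x\mp2|\le\eta_1$, with $\sup|g_\pm^{(j)}|=\tilde O(n^{2j/3})$ for $j=1,2$. Put $G_\pm=g_\pm(x_\pm)$. Then*
$$\alpha_\pm:=\operatorname{Cov}(G_\pm,T)=\tilde O(n^{-1/3}),\qquad\mathcal B(G_-,G_+)=\tilde O(n^{-4/3}).$$

*Proof.* The bound on $\alpha_\pm$ follows from (15). Let $u_\pm=\mathcal A^{-1}\nabla G_\pm$ and $M_\pm=M_{u_\pm}$. By (12),
$$\mathbb EM_\pm=\alpha_\pm,\qquad\mathcal E(u_-,u_+)=\operatorname{Cov}(G_-,G_+).$$

*Step 1: the form $\mathcal Q$.* Lemma 6 with $k=2$ gives $\|u_\pm\|=\tilde O(n^{-2/3})$. By positivity, the components of $u_\pm$ are bounded by $\sup|g_\pm'|/\mu$. Using $\sigma_i\le C$ on $\Omega$, and Lemma 3 on its complement, we get
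$$\mathbb E\sum_i\sigma_i^2(u_\pm)_i^2=\tilde O(n^{-4/3}).\tag{19}$$

Next let $G^\sharp=\sigma(x_\pm)g_\pm'(x_\pm)$. Lemma 6 with $k=3$ gives $\|\mathcal A^{-3/2}\nabla G^\sharp\|=\tilde O(n^{-2/3})$. Let $\Psi$ be a symmetric polynomial with mean zero and $\|\Psi\|_2=1$. Then $\Phi=(\mathcal L+\mu)^{-1}\Psi$ is a symmetric polynomial with mean zero, and
$$1=\|\mathcal A^{1/2}\nabla\Phi\|^2+2\mu\|\nabla\Phi\|^2+\mu^2\|\Phi\|_2^2.$$
Since $\mathcal E(u_\pm,\Phi\mathbf 1)=\mathbb E[G^\sharp\Phi]$, formulas (14) and (12) give
$$\mathbb E[M_\pm\Psi]=\langle\mathcal A^{-3/2}\nabla G^\sharp,\mathcal A^{1/2}\nabla\Phi\rangle+\langle\sigma'u_\pm,\nabla\Phi\rangle=\tilde O(n^{-2/3}).$$
Taking the supremum over $\Psi$ shows that $\operatorname{Var}M_\pm=\tilde O(n^{-4/3})$. With (19) this gives, for any signs $s,s'$,
$$\mathcal Q(u_s,u_{s'})=\tfrac\beta2\alpha_s\alpha_{s'}+\tilde O(n^{-4/3}).$$

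*Step 2: the commutator identity.* Let $v_\pm=(X\mp2)u_\pm$. The components of $(X\mp2)^2\nabla G_\pm$ are bounded by $\tilde O(n^{-2/3})\gamma_i$. So Lemma 6 with $k=1$ gives
$$\big|\langle(X\mp2)^2\nabla G_\pm,u_s\rangle\big|\le\|\mathcal A^{-1/2}(X\mp2)^2\nabla G_\pm\|\,\|\mathcal A^{-1/2}\nabla G_s\|=\tilde O(n^{-4/3}).$$
Apply (13) with $a=b=\pm2$, and then with $a=-2$, $b=2$:
$$\mathcal E(v_\pm,v_\pm)=\tfrac\beta2\alpha_\pm^2+\tilde O(n^{-4/3}),\tag{20}$$
$$\mathcal E(v_-,v_+)=\tfrac\beta2\alpha_-\alpha_+-8\operatorname{Cov}(G_-,G_+)+\tilde O(n^{-4/3}).\tag{21}$$

*Step 3: projection on the constant field.* Pair (16) with $u_\pm$. The left side becomes
$$\mathbb E[x_\pm\sigma(x_\pm)g_\pm'(x_\pm)]=\pm2\mu\alpha_\pm+\tilde O(1).$$
The last term of (16) contributes $O(\|M_\pm\|_2)=\tilde O(n^{-1/3})$. Hence $\langle u_\pm,X\mathbf 1\rangle=\pm\alpha_\pm+\tilde O(1/n)$. With $e=\mathbf 1/\mu$ we obtain
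$$\mathcal E(v_\pm,e)=\langle u_\pm,(X\mp2)\mathbf 1\rangle=\mp\alpha_\pm+\tilde O(1/n),\qquad\mathcal E(e,e)=\operatorname{Var}T=\tfrac2\beta+O(1/n).\tag{22}$$

Put $r_\pm=v_\pm\pm\frac\beta2\alpha_\pm e$. By (20) and (22) the leading terms of its energy cancel:
$$\mathcal E(r_\pm,r_\pm)=\big(\tfrac\beta2-\beta+\tfrac\beta2\big)\alpha_\pm^2+\tilde O(n^{-4/3})=\tilde O(n^{-4/3}).$$
On the other hand, by (21) and (22),
$$\mathcal E(r_-,r_+)=\beta\alpha_-\alpha_+-8\operatorname{Cov}(G_-,G_+)+\tilde O(n^{-4/3})=-8\,\mathcal B(G_-,G_+)+\tilde O(n^{-4/3}).$$
The Cauchy-Schwarz inequality for $\mathcal E$ completes the proof. ∎

### B. The main theorem

**Theorem 1.** *Let $\beta,\delta,\varepsilon>0$. There are $C$ and $n_0$, depending only on $\beta,\delta,\varepsilon$, such that for $n\ge n_0$, for every ensemble of Table I satisfying (4), and for all real $a,b$,*
$$\Big|\psi(a,b)-\psi(a,\infty)\,\psi(-\infty,b)+K(a,b)\,f_{\min}(a)\,f_{\max}(b)\Big|\le Cn^{-4/3+\varepsilon}.$$

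*Proof.* We work in the variable $x$, and still call the endpoints $a,b$. Put $E_-=1_{\{x_->a\}}$ and $E_+=1_{\{x_+>b\}}$, so that
$$\psi(a,\infty)\psi(-\infty,b)-\psi(a,b)=\operatorname{Cov}(E_-,E_+).$$

Assume first $\tau_1<1$. Choose a real Schwartz function $\phi$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $H(y)=\int_{-\infty}^y\phi$. We make three successive replacements of $E_-$, and the corresponding ones of $E_+$. Each changes $\mathcal B$ and the covariances with $T$ by a negligible amount or by $O(n^{-4})$, uniformly in $a,b$.

1. Replace $E_-$ by $H(n^{10}(x_--a))$. By (15), $f_-\le Cn$ on $[-2-c_1,2+c_1]$. With Lemma 4, the change has $L^2$ norm $O(n^{-9/2})$.
2. Replace $n^{10}$ by $\Xi$. The Fourier transform of $H(n^{10}y)-H(\Xi y)$ is supported in $\Xi\le|\xi|\le2n^{10}$ and bounded by $C/|\xi|$. By Lemma 5, the difference has negligible covariance with $T$ and with every uniformly bounded function of $x_+$.
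3. Multiply by $\chi((x_-+2)/\eta_1)$, where $\chi$ is smooth, equals $1$ on $[-\frac12,\frac12]$, and vanishes outside $[-1,1]$. This changes nothing on $\Omega$.

The resulting functions satisfy the hypotheses of Lemma 7. Hence
$$\mathcal B(E_-,E_+)=\tilde O(n^{-4/3}),\qquad\operatorname{Cov}(E_\pm,T)=\tilde O(n^{-1/3}).$$
By continuity these bounds hold on all of $\Pi$. By (15),
$$\operatorname{Cov}(E_-,E_+)=\frac{\beta}{8\mu^2}\,\sigma(a)\sigma(b)f_-(a)f_+(b)+\tilde O(n^{-4/3}).$$

The main term is $\tilde O(n^{-2/3})$, so a factor $1+O(1/n)$ in it can be absorbed in the remainder. We have $\beta/(8\mu^2)=(1+O(1/n))/(2\beta n^2)$, and the densities in $x$ are $R$ times those in $\lambda$. The theorem follows from (7), after decreasing $\varepsilon$. ∎

## VI. Probability that all eigenvalues are within the limiting support

For Wishart matrices put
$$\tilde a=(\sqrt m-\sqrt n)^2,\quad\tilde b=(\sqrt m+\sqrt n)^2,\quad h_\pm=\Big(\frac1{\sqrt n}\pm\frac1{\sqrt m}\Big)^{2/3},\quad d_\pm=(\sqrt m\pm\sqrt n)\,h_\pm^{1/2}.$$
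For Gaussian matrices put $\tilde b=-\tilde a=\sqrt{2n}$, $h_\pm=n^{-1/3}$ and $d_\pm=2^{-1/2}n^{-1/6}$, and read $1/m$ as $0$. In both cases
$$\frac{K(\tilde a,\tilde b)}{d_-d_+}=\frac1{2\beta}\Big(\frac1n-\frac1m\Big)^{2/3}.\tag{23}$$

We use two known facts about a single edge.

**(A)** Under (4), both $(\lambda_{\max}-\tilde b)/d_+$ and $(\tilde a-\lambda_{\min})/d_-$ converge in law to $F_\beta$, whose support is $\mathbb R$. See [17], and [19] for the lower Wishart edge.

**(B)** Let $\beta=1$, $n$ be even, and $t$ be bounded. For the Gaussian Orthogonal Ensemble (GOE) [20],
$$\Pr\{\lambda_{\max}\le\sqrt{2n-1}+2^{-1/2}(n-1)^{-1/6}t\}=F_1(t)+O(n^{-2/3}).$$
For Wishart matrices with $m/n\to\gamma\in(1,\infty)$, let a star denote the replacement of $m,n$ by $m-\frac12,n-\frac12$, and put $\vartheta=d_-^*/\tilde a^*$. By [21, Th. 1 and 2], both
$$\Pr\{\lambda_{\max}\le\tilde b^*+d_+^*t\}\quad\text{and}\quad\Pr\{\log\lambda_{\min}\ge\log\tilde a^*+\vartheta^2/8-\vartheta t\}$$
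equal $F_1(t)+O(n^{-2/3})$.

**Theorem 2.** *Consider Gaussian matrices, or Wishart matrices satisfying (4), as $n\to\infty$.*

1. *For every $\beta>0$, with $a=\tilde a-sd_-$, $b=\tilde b+td_+$ and $s,t$ bounded,*
$$\psi(a,b)=\psi(a,\infty)\,\psi(-\infty,b)-\frac{F_\beta'(s)F_\beta'(t)+o(1)}{2\beta}\Big(\frac1n-\frac1m\Big)^{2/3}.$$
*In particular $\psi(\tilde a,\tilde b)\to F_\beta(0)^2$, and the error in (1) has exact order $n^{-2/3}$.*

2. *Let $\beta=1$ and $n$ be even. In the Wishart case let $m/n\to\gamma\in(1,\infty)$. Then*
$$\psi(\tilde a,\tilde b)=F_1(0)^2+F_1(0)F_1'(0)\,\frac{h_-+h_+}2+O(n^{-2/3}).\tag{24}$$

*Proof.* The variables in (A) have log-concave densities. Their limit law is therefore log-concave with support $\mathbb R$, so it has a continuous positive density. In this situation weak convergence implies uniform convergence of the densities and convergence of all moments [22, Prop. 2]. Thus $d_-f_{\min}(a)=F_\beta'(s)+o(1)$ and $d_+f_{\max}(b)=F_\beta'(t)+o(1)$. Item 1 follows from Theorem 1 and (23).

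For item 2, a Taylor expansion shows that the thresholds $\tilde b$ and $\tilde a$ correspond in (B) to $t=h_\pm/2+O(n^{-2/3})$. For the lower GOE edge we use symmetry. The two marginal probabilities are therefore $F_1(0)+F_1'(0)h_\pm/2+O(n^{-2/3})$. By item 1 their product differs from $\psi(\tilde a,\tilde b)$ by $O(n^{-2/3})$. ∎

Since $F_1(0)\simeq0.8319$ and $F_1'(0)\simeq0.1814$, for the GOE the right side of (24) is about $0.6921+0.151\,n^{-1/3}$. Table II shows that the second term accounts for most of the slow convergence observed in [1].

**Table II.** $\psi(\tilde a,\tilde b)$ for real Wishart matrices. Exact values are from [1, Table IV]. The limit is $0.6921$.

| $n$ | exact, $n/m=1/2$ | (24) | exact, $n/m=1/10$ | (24) |
|---|---|---|---|---|
| 20 | 0.7483 | 0.7440 | 0.7477 | 0.7470 |
| 100 | 0.7238 | 0.7225 | 0.7244 | 0.7242 |
| 500 | 0.7103 | 0.7098 | 0.7109 | 0.7109 |

## VII. Application to the correlation of the extreme eigenvalues

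The correlation coefficient of $\lambda_{\min}$ and $\lambda_{\max}$ does not depend on the variance of the matrix entries. For this reason it was proposed in [8] as a statistic for recognizing the GUE. We can now compute it for real data and for sample covariance matrices.

**Theorem 3.** *For every $\beta>0$, under (4),*
$$\operatorname{Cov}(\lambda_{\min},\lambda_{\max})=K(\lambda_0-2R,\lambda_0+2R)\,\big(1+O(n^{-2/3+\varepsilon})\big).$$
*The leading factor may be taken as $1/(4\beta n)$ for Gaussian matrices and as $(m-n)^2/(2\beta nm)$ for Wishart matrices. In these two cases, with $v_\beta$ the variance of $F_\beta$, the correlation coefficient is*
$$\frac{1+o(1)}{2\beta v_\beta}\Big(\frac1n-\frac1m\Big)^{2/3}.$$

*Proof.* By continuity we may assume $\tau_1<1$. Apply Lemma 7 to $g_\pm(x)=n^{2/3}(x\mp2)\,\chi((x\mp2)/\eta_1)$. On $\Omega$ we have $G_\pm=n^{2/3}(x_\pm\mp2)$. The complement of $\Omega$ contributes negligibly, since $\|x_\pm\|_4\le C\|x_\pm\|_2\le C\sqrt n$ by log-concavity and Lemma 3. Thus $\mathcal B(x_-,x_+)=\tilde O(n^{-8/3})$.

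By (15), $\mu\operatorname{Cov}(x_\pm,T)=\sigma(\pm2)+\tilde O(n^{-2/3})$. Hence
$$\operatorname{Cov}(x_-,x_+)=\frac{\sigma(-2)\sigma(2)}{2\beta n^2}+\tilde O(n^{-8/3}),$$
and (7) gives the first claim. The last one follows from (23) and the convergence of the variances noted in the proof of Theorem 2. ∎

## VIII. Conclusions

For Gaussian, white Wishart, and double Wishart matrices, and for every $\beta>0$, the probability that all eigenvalues lie in an interval is determined by the two marginal laws up to $O(n^{-4/3+\varepsilon})$. This proves the factorization behind the limit theorem of [1], identifies its error, and extends the correction found for the GUE in [8] to all three families.

The result has three limitations. We have not removed the factor $n^\varepsilon$, although for the GUE it is absent and the computations reported in [8] indicate that the exponent $4/3$ cannot be increased. Condition (4) excludes hard edges. Finally, the remainder is additive, so the exact formulas of [1] are still needed for very small probabilities.
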